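\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Household wealth with aggregate shocks]{Global existence and uniqueness for the Krusell--Smith mean field games model of household wealth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{abstract}
We consider the continuous-time Krusell--Smith economy with logarithmic utility. This is a mean field game with a borrowing constraint and common noise, in which prices are determined by the first moment of the wealth distribution. We prove that it has exactly one equilibrium on the infinite time horizon, provided that productivity shocks and the risk to permanent income are small. Transitory income shocks may be of any fixed size. The initial distribution is arbitrary, except that its mean may not be much above the deterministic steady state; it may be far below. Uniqueness holds for general information structures, so there are no sunspot equilibria. When the shocks are Markovian we deduce that the equilibrium is recursive, with the exogenous shock and the distribution of households as the only aggregate state variables. The proofs rest on a relative entropy inequality for the consumption problem which is compatible with the borrowing constraint.
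\end{abstract}

\maketitle

\section{Introduction}

Much of quantitative macroeconomics is built on a model in which a continuum of households save in a single asset against uninsurable income risk \cite{aiyagari}, \cite{huggett}. A household with wealth $a$ and labor endowment $z$ earns $ra+wz,$ where $r$ is the interest rate and $w$ the wage. If $z$ is a diffusion, the value function $V$ and the distribution of households $g$ formally satisfy
\begin{equation}\label{HJB}
\partial_tV+\tfrac12\sigma^2\partial_{zz}V+\mu\partial_zV+(wz+ra)\partial_aV+H(\partial_aV)-\rho V=0,
\end{equation}
\begin{equation}\label{FP}
\partial_tg-\tfrac12\partial_{zz}(\sigma^2g)+\partial_z(\mu g)+\partial_a\big((wz+ra+H_p(\partial_aV))g\big)=0.
\end{equation}
Achdou, Buera, Lasry, Lions, and Moll \cite{abllm} asked whether such systems have time-dependent solutions, and whether these are unique. Ambrose \cite{ambrose} treated the closure $\int ag=0.$ He proved existence and uniqueness for a relaxation of this condition, on a short horizon and with all households away from the borrowing limit, and he showed that the unrelaxed problem can fail to have a solution.

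We use the other standard closure, in which wealth is rented to firms as capital:
\begin{equation}\label{prices}
\int ag\ dadz=K,\qquad r=\alpha AK^{\alpha-1}-\delta,\qquad w=(1-\alpha)AK^{\alpha}.
\end{equation}
We impose the borrowing constraint $a\geq0$ and take logarithmic utility, so that $H(p)=-1-\log p.$ If the productivity $A$ is deterministic, this describes transition paths in Aiyagari's economy. If $A$ is random, then $g$ is random as well, and we have the economy of Krusell and Smith \cite{ks}; see \cite{mollRyzhik} for its description as a mean field game. Computations with this model presuppose that there is an equilibrium, that there is only one, and that it is \emph{recursive}, meaning that decisions depend on the aggregate history only through the current shock and the current $g.$

We prove all three statements, on the infinite horizon, with exact market clearing and with the borrowing constraint in force. We require that $A$ stay near $1,$ and that a household's endowment \emph{averaged over a unit of time} be nearly predictable and slowly varying. The endowment itself may fluctuate between any two positive values. The initial distribution may have atoms on the constraint and need only have a first moment. That moment may lie far below the deterministic steady state, or slightly above it.

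Uniqueness of \emph{stationary} equilibrium is known when risk aversion is at most one \cite{ahllm}, \cite{light}, and can fail for larger risk aversion \cite{walsh}. For transition paths in bond economies without aggregate shocks, Ndiaye \cite{ndiaye} proves existence when the bond supply is large, and uniqueness conditional on a gross substitutes property. With aggregate shocks, in discrete time, Miao \cite{miao} and Cao \cite{cao} prove existence of sequential equilibria and represent them recursively on enlarged state spaces. Closest in aim to the present work is the working paper of Pr\"ohl \cite{proehl}, which uses monotone operators to argue for existence and uniqueness within a class of recursive equilibria in discrete time. Walsh and Young \cite{walshYoung}, on the other hand, compute Krusell--Smith economies with several recursive equilibria. We know of no earlier theorem giving uniqueness among all adapted equilibria for this model. The monotonicity conditions of the general theory of mean field games \cite{lasryLions}, \cite{ary}, \cite{carmonaDelarue} do not cover it, since the distribution enters through a price which multiplies the state, and the state is constrained.

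Our main tool is a relative entropy between two households facing different prices. The borrowing constraint and all martingale terms contribute to it with a favorable sign. It yields a monotonicity inequality for asset demand in which each household is weighted by its marginal utility, whereas market clearing involves no weights. We reconcile the two by multiplying by a slow moving average of the household's own consumption.

In Section \ref{formulationSection} we state the problem and solve the problem of a single household. In Section \ref{rateSection} we truncate the formula for prices and show that the truncation is never active. Section \ref{energySection} contains the energy estimates. Our main results are Theorem \ref{existence} (existence) in Section \ref{limitSection}, and Theorems \ref{uniqueness} (uniqueness) and \ref{recursive} (recursivity) in Section \ref{uniquenessSection}. Section \ref{discussionSection} discusses the hypotheses.

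\section{Formulation}\label{formulationSection}

Fix $\alpha\in(0,1),$ $\rho>0,$ $\delta\geq0,$ $0<z_{min}\leq z_{max},$ and $0<K_{min}<K^*,$ where
\[
K^*=\big(\alpha/(\rho+\delta)\big)^{1/(1-\alpha)}.
\]
Unless we say otherwise, constants $C$ depend only on these six numbers.

We use the probabilistic description of a mean field game \cite{carmonaDelarue}. Let $\G_t\subset\F_t$ be filtrations satisfying the usual conditions. They are the aggregate information and the information of a representative household. Write $\E_t=\E[\,\cdot\,|\F_t],$ and write $\av{\cdot}=\E[\,\cdot\,|\G_\infty]$ for the average over the population. We assume that $\av{Y}$ is $\G_t$-measurable whenever $Y$ is integrable and $\F_t$-measurable. Averages of processes are taken to be their $\G$-optional projections. The notation $dY\succeq f\,dt$ means that $Y-\int f\,dt$ is a local submartingale.

The data are a $\G$-progressive process $A,$ an $\F$-progressive process $z$ with values in $[z_{min},z_{max}]$ and $\av{z_t}=1,$ and an $\F_0$-measurable $a_0\geq0$ with mean $K_0=\av{a_0}.$ We assume
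\begin{equation}\label{H1}
|A_t-1|\leq\eps,\qquad K_{min}\leq K_0\leq K^*+\eps,
\end{equation}
and that for some $\F$-progressive $\bar z$ with values in $[z_{min},z_{max}],$
\begin{equation}\label{H2}
\E\left[\,|\bar z_s-\bar z_t|+\Big|\int_t^s(z-\bar z)\,dt'\Big|\ \Big|\ \F_t\vee\G_\infty\right]\leq\eps,\qquad 0\leq t\leq s\leq t+1.
\end{equation}
For general $s\geq t$ this gives the bound $\eps(1+s-t).$

\begin{remark}
Consider stationary processes of mean one which are independent of $\G_\infty.$ Condition \eqref{H2} holds, with $\bar z=1$ and $\eps=O(\lambda^{-1/2}),$ for any irreducible finite Markov chain whose rates are multiplied by $\lambda.$ It holds, with $\bar z=z,$ for a diffusion on $[z_{min},z_{max}]$ with $\sup|\mu|+\sup\sigma\leq\eps.$ It also holds, with a comparable $\eps,$ for products of independent processes of these two kinds. An aggregate labor supply $L_t$ near $1$ is accommodated by replacing $(z,A)$ with $(z/L,AL^{1-\alpha}).$
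\end{remark}

Given an interest rate $r$ and an income $i,$ the household chooses a progressive $c\geq0$ to
\begin{equation}\label{household}
\text{maximize }\ \E\int_0^\infty e^{-\rho t}\log c_t\,dt\quad\text{subject to}\quad a'=ra+i-c,\quad a\geq0.
\end{equation}
For a $\G$-progressive process $k$ with values in a compact subset of $(0,\infty),$ let
\[
r=\alpha Ak^{\alpha-1}-\delta,\qquad w=(1-\alpha)Ak^\alpha,\qquad i=wz,
\]
and let $\cK[k]=\av{a}$ be the resulting average wealth. An \emph{equilibrium} is such a process $K$ with $\cK[K]=K.$

The multiplier $\Lambda$ in the next lemma is familiar from \cite{hePages}. We include a proof because our filtration is arbitrary.

\begin{lemma}\label{householdLemma}
Let $|r|\leq Q$ and $1/Q\leq i\leq Q.$ Problem \eqref{household} has a unique solution, and it has a c\`adl\`ag version. Put
\[
m=1/c,\qquad u=am,\qquad \iota=im,\qquad j=c-\rho a.
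\]
There are a constant $C=C(\rho,Q),$ a local martingale $M,$ and a nondecreasing process $\Lambda$ such that
\begin{equation}\label{cBounds}
\max\{\rho a,1/C\}\leq c\leq C(1+a),
\end{equation}
\begin{equation}\label{euler}
dm=(\rho-r)m\,dt+dM-d\Lambda,\qquad a\,d\Lambda=0,
\end{equation}
\begin{equation}\label{jFormula}
j_t=\rho\,\E_t\int_t^\infty e^{-\rho(s-t)}\frac{m_s}{m_t}\,i_s\,ds\leq\rho\,\E_t\int_t^\infty e^{-\int_t^sr}\,i_s\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_t=\exp(-\int_0^tr).$ The constraint reads $\int_0^tpc\leq a_0+\int_0^tpi$ for all $t.$ Thus the admissible plans form a convex set which contains $i$ and is closed under almost everywhere convergence. On this set $\E\int_n^{n+1}c$ grows at most exponentially, so by Jensen's inequality $\log^+c$ is bounded in $L^2(e^{-\rho t}dt\,d\mathbb{P}).$ By Koml\'os' theorem \cite{komlos}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere. We apply this, with an exponential weight, to a maximizing sequence, and Fatou's lemma gives an optimizer. It is unique by strict concavity.

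Let $\lambda=e^{-\rho t}m/p.$ Differentiating along a segment, with monotone convergence, gives
\begin{equation}\label{FOC}
\E\int_0^\infty\lambda p\,(\tilde c-c)\,dt\leq0\qquad\text{for all admissible }\tilde c.
\end{equation}
The choice $\tilde c=i$ shows that $\E\int e^{-\rho t}m\,dt<\infty.$ Postponing part of the expenditure $pc$ by a fixed time is admissible, so $\E_t\lambda_s\leq\lambda_t$ for almost every pair $t<s.$ By inserting an intermediate time we see that $\lambda$ is a supermartingale along a set of times of full measure. Taking right limits gives a c\`adl\`ag version on $(0,\infty).$

Fix $t_0>0$ and put
\[
S_t=e^{-\rho t}u_t+\int_{t_0}^te^{-\rho s}(1-\iota_s)\,ds,\qquad \Xi=\int_{t_0}^\infty e^{-\rho s}(1-\iota_s)\,ds.
\]
In \eqref{FOC}, follow $c$ until $t_0,$ and afterwards consume $i,$ spending in addition the existing wealth during $[t_0,t_0+h].$ As $h\to0$ we find $\E S_{t_0}\leq\E\,\Xi.$ On the other hand $dS=pa\,d\lambda,$ and $S$ has an integrable lower bound, so $S$ is a supermartingale and $S_t\geq\E_t\Xi.$ Therefore $S_t=\E_t\Xi.$ This is the equality in \eqref{jFormula}, and it gives $c\geq\rho a.$ Since $S$ is a martingale, the Doob--Meyer decomposition of $\lambda$ gives \eqref{euler}.

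By Jensen's inequality $1/\lambda=e^{\rho t}pc$ is a submartingale. Inserting this in the budget constraint on $[t,t+1]$ and on $[t,\infty)$ gives the upper bounds in \eqref{cBounds} and \eqref{jFormula}.

Finally, let $\tau$ be the first time after $t$ at which $c\geq1/(2Q).$ On $[t,\tau]$ the process $pa$ is nondecreasing. On the event $a_t>0,$ therefore, $\Lambda$ is constant on $[t,\tau],$ and $m\leq1/(\rho a)$ has an $\F_t$-measurable bound up to time $\tau\wedge(t+1).$ It follows that
\[
m_t\leq C\,\E_tm_{s\wedge\tau}\leq C(2Q+\E_tm_s),\qquad t\leq s\leq t+1.
\]
We average over $s$ and use $\rho\,\E_t\int_t^\infty e^{-\rho(s-t)}\iota_s\,ds=1-\rho u_t\leq1$ to get $m_t\leq C.$ Almost everywhere on $\{a=0\}$ we have $c=i.$ Thus $m\leq C,$ and all the statements extend to $t=0$ by right continuity.
\end{proof}

We will often use the consequences $0\leq u\leq1/\rho,$ $\iota\leq C,$ $|a'|\leq C(1+a),$ and
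\begin{equation}\label{uEquation}
du=(\rho u+\iota-1)\,dt+a\,dM.
\end{equation}
We may also change units: if $y$ is adapted and $\log y$ is bounded and Lipschitz, then $(a/y,c/y)$ is optimal for the rate $r-y'/y$ and the income $i/y.$ For $K=\cK[k]$ and $J=\av{j}\geq0,$ averaging the budget equation and the submartingale $e^{\rho t}pc$ gives, in the filtration $\G,$
\begin{equation}\label{aggregate}
K'=(r-\rho)K+w-J,\qquad dJ\succeq(rJ-\rho w)\,dt.
\end{equation}

\section{Determining the interest rate, and a truncated problem}\label{rateSection}

\subsection{The reference path}
Let $r_1(K)$ and $w_1(K)$ be the prices \eqref{prices} with $A=1.$ We recall the classical phase portrait of the Ramsey system $K'=K^\alpha-\delta K-c,$ $c'=(r_1(K)-\rho)c$ \cite[Chapter 2]{barro}. The stable manifold of its saddle point is a $C^1$ graph over $K\in(0,\infty),$ along which $K$ converges monotonically to $K^*.$ We write this graph as $c=\rho K+\cJ(K),$ and the motion on it as $K'=v(K).$ Then $v$ has the sign of $K^*-K,$ and
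\begin{equation}\label{ramsey}
v=(r_1-\rho)K+w_1-\cJ,\qquad \cJ'v=r_1\cJ-\rho w_1,\qquad 0\leq\cJ'\leq\cJ/K.
\end{equation}
To see the inequalities, integrate along the path starting at $K$ to find
\[
\cJ(K)=\rho\int_0^\infty e^{-\int_0^tr_1}w_1\,dt,\qquad
\frac{1}{\rho+\cJ(K)/K}=\int_0^\infty e^{-\int_0^t(\rho+(1-\alpha)K_s^{\alpha-1})\,ds}\,dt.
\]
Paths are ordered, so both right-hand sides increase with $K.$ From \eqref{ramsey} we also have $(r_1+\cJ')v=(r_1-\rho)(K^\alpha-\delta K).$ Since $r_1(K^*)=\rho,$ it follows that
\begin{equation}\label{positive}
r_1+\cJ'>0\quad\text{on }(0,K^\sharp],\qquad\text{where } K^\sharp=(\delta+\rho/2)^{-1/(1-\alpha)}>K^*.
\end{equation}

Let $K^0$ solve $(K^0)'=v(K^0)$ with $K^0_0=\min\{K_0,K^*\}.$ Let $r^0,w^0,J^0$ be the values of $r_1,w_1,\cJ$ along it, and put
\[
R^0=r^0-\alpha\frac{(K^0)'}{K^0}=\alpha\Big(\rho+\frac{J^0}{K^0}\Big)-(1-\alpha)\delta,\qquad\gamma=\frac{J^0}{w^0}.
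\]
These processes are $\G_0$-measurable and satisfy
\begin{equation}\label{reference}
r^0\geq\rho,\quad\int_0^\infty(r^0-\rho)\,dt\leq C,\quad R^0\geq\rho,\quad\gamma'=R^0\gamma-\rho,\quad 1/C\leq\gamma\leq1.
\end{equation}
Indeed, $r^0-\rho$ is the growth rate of Ramsey consumption. The bound on $R^0$ is an equality at $K^*,$ and $\cJ/K$ is nonincreasing. Lastly $\gamma_t=\rho\int_t^\infty\exp(-\int_t^sR^0)\,ds.$

\subsection{The truncation}
Let $\eta>0$ be small, and assume from now on that $\eps\leq\eta^2.$ Extend $K^0$ backward in time, and put
\[
K^-_t=\min\{K^0_{t-\eta},(1-\eta)K^*\},\qquad K^+_t=(1+\eta)K^0_t.
\]
Then $(K^-)'\leq v(K^-).$ The distances $|K^\pm-K^0|$ are at most $C\eta,$ and they are bounded below by a positive constant depending on $\eta.$ A \emph{price path} is a $\G$-progressive $k$ with $K^-\leq k\leq K^+.$ Let $\pi$ denote projection onto $[K^-_t,K^+_t].$ The truncated problem is to find a price path with
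\begin{equation}\label{truncated}
k=\pi(\cK[k]).
\end{equation}
For every price path, $|r-r^0|+|w-w^0|\leq C\eta$ and $r\geq\rho/2.$ Hence \eqref{jFormula} and \eqref{reference} give
\begin{equation}\label{growth}
0\leq j\leq C,\qquad a_t\leq C(1+a_0)e^{\rho t/4}.
\end{equation}
Moreover, at times when $k=K^+,$ the process $K=\cK[k]$ satisfies
\begin{equation}\label{KBound}
K'\leq(r^0-\rho-\eta/C)K+C.
\end{equation}
In particular $\cK[k]\leq C/\eta$ for solutions of \eqref{truncated}.

The next lemma is a form of the permanent income hypothesis, in the spirit of \cite{bewley}. Here and below, $o(1)$ denotes a deterministic quantity which tends to zero uniformly in time and in the data.

\begin{lemma}\label{smoothing}
Suppose that a household faces a rate $R$ and an income $i$ with
\[
-C\leq R\leq R^0+\beta,\qquad|i-(1-\alpha)z|\leq\beta,
\]
and let $j^0=(1-\alpha)\gamma\bar z.$ As $\beta+\eps\to0,$
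\begin{equation}\label{oneSided}
\av{\int_t^s(j^0-j)\,dt'}\leq o(1)(1+\av{a_t}),\qquad t\leq s\leq t+1.
\end{equation}
If also $R\geq R^0-\beta,$ then $\av{\int_t^{t+1}|j-j^0|\,dt'}\leq o(1).$
\end{lemma}

\begin{proof}
We begin with an averaging estimate. Fix $t$ and $L,$ and let $y=(1-\alpha)\bar z_t.$ On $[t,t+L],$ the supermartingale $Y_s=(m_s/m_t)\exp\int_t^s(R-\rho)$ is bounded by a constant $C_L,$ by \eqref{cBounds}. With $\psi(s)=\E_t[Y_s^2-2C_LY_s],$ we have $\E_t(Y_{s'}-Y_s)^2\leq\psi(s')-\psi(s)$ for $s\leq s'.$ Freezing $Y$ on a grid of mesh $h$ therefore causes a mean square error of order $h,$ integrated over $[t,t+L].$ Suppose that
\[
|f_s|\leq C_L,\qquad|f_{s'}-f_s|\leq C_L\big(|s'-s|+|Y_{s'}-Y_s|\big).
\]
We freeze $f$ on the grid and use \eqref{H2} on each cell. After enlarging $C_L,$ this gives
\begin{equation}\label{averaging}
\Big|\E_t\int_t^{t+L}f_s(i_s-y)\,ds\Big|\leq C_L\Big(\sqrt h+\frac{\beta+\eps}{h}\Big).
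\end{equation}
For fixed $L$ and $h=\sqrt{\beta+\eps},$ the right-hand side is $o(1).$

Next let $c^0=\rho a+y\gamma_s,$ $m^0=1/c^0,$ and $u^0(s,a)=am^0,$ so that $u^0_a=y\gamma(m^0)^2.$ By \eqref{reference},
\[
u^0_s+u^0_a(R^0a+y-c^0)=y(1-\gamma)m^0=\rho u^0+ym^0-1.
\]
Subtracting this from \eqref{uEquation}, we find that the bounded process $D=u-u^0(s,a_s)$ has drift
\[
\rho D+y(c^0-c)m^0(m-\gamma m^0)+au^0_a(R^0-R)+(m-u^0_a)(i-y).
\]
The second term is nonnegative where $D>0,$ because then $m>m^0\geq\gamma m^0.$ The third is at least $-C\beta.$ It\^o's formula for the convex function $(D^+)^2$ yields
\[
(D_t^+)^2\leq Ce^{-2\rho L}+C\beta-2\,\E_t\int_t^{t+L}e^{-2\rho(s-t)}D^+(m-u^0_a)(i-y)\,ds.
\]
Estimate \eqref{averaging} applies to the integral, since $a_sm_t,$ $u^0,$ and $u^0_a$ are bounded and Lipschitz along the path. As $L$ is arbitrary, $D_t\leq o(1).$ In other words,
\begin{equation}\label{pointwise}
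j^0_t-j_t\leq o(1)(1+a_t)^2/a_t\qquad\text{when }a_t>0.
\end{equation}

To treat small wealth, let $\chi=e^{-a/h}$ with a new parameter $h\leq1.$ By \eqref{pointwise}, $(1-\chi)(j^0-j)\leq o(1)(1+a)/h.$ Since $\gamma\leq1$ and $i-j=a'+(\rho-R)a,$ we also have
\[
\chi(j^0-j)\leq\beta+(1-\alpha)\chi(\bar z-z)-h\chi'+(\rho-R)a\chi.
\]
The last two terms have integral at most $Ch$ over $[t,s].$ We integrate the second term by parts, using $|\chi'|\leq C/h$ and \eqref{H2}; its average contribution is at most $C\eps/h.$ Letting $h\to0$ sufficiently slowly proves \eqref{oneSided}.

Now suppose that $|R-R^0|\leq\beta.$ The inequality in \eqref{jFormula}, together with \eqref{averaging}, gives $j\leq j^0+o(1).$ If $a_t$ exceeds a constant depending on $L,$ then $a>0$ on $[t,t+L],$ so $Y$ is a martingale there. In that case the equality in \eqref{jFormula} and \eqref{averaging} give, for fixed $L,$
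\[
j_t\geq\rho y\int_t^{t+L}e^{-\int_t^sR^0}ds-o(1)\geq j^0_t-Ce^{-\rho L}-o(1).
\]
Thus \eqref{pointwise} improves to $j^0-j\leq o(1)(1+1/a),$ and \eqref{oneSided} holds without the factor $1+\av{a_t}.$ Since $|j-j^0|\leq j^0-j+o(1),$ the last claim follows.
\end{proof}

\begin{theorem}\label{apriori}
Fix a small $\eta.$ Let $K$ be an equilibrium, or let $K=\cK[k]$ where $k$ solves \eqref{truncated}. Then, almost surely, $\sup_t|K_t-K^0_t|\leq o(1)$ as $\eps\to0.$ In particular, for small $\eps$ the equilibria are exactly the solutions of \eqref{truncated}.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\eta.$ In the case of an equilibrium we read $K^-=0$ and $K^+=\infty.$ In that case $K'\leq AK^\alpha-(\delta+\rho)K,$ which gives $K\leq K^\sharp.$ In both cases, then, $K\leq C.$

We first bound $D=J-\cJ(\max\{K,K^-\})$ from above. Where $K>K^-,$ formulas \eqref{aggregate} and \eqref{ramsey} show that the drift of $D$ is at least
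\[
(r+\cJ')D+(r-r_1(K))(\cJ-K\cJ')+(w_1(K)-w)(\rho+\cJ').
\]
Here $k\leq K,$ so $r-r_1(K)\geq-\eps k^{\alpha-1}$ and $w_1(K)-w\geq-\eps k^\alpha.$ Furthermore
\[
r+\cJ'\geq(1+k^{\alpha-1}+\cJ')/C.
\]
This follows from $r\geq\rho/2$ in the truncated case, and from \eqref{positive} for an equilibrium. The drift is therefore at least $(r+\cJ')(D-C\eps).$ Where $K\leq K^-,$ the inequalities $(K^-)'\leq v(K^-)$ and $\cJ'\geq0$ show that it is at least $r(D-C\eps).$ Thus $dD\succeq\vartheta(D-C\eps)\,dt$ with $\vartheta\geq1/C.$ The process $e^{-\int\vartheta}(D-C\eps)$ is a bounded submartingale tending to zero, and so $D\leq C\eps.$

It follows that $K'\geq v(K)-C\eps$ whenever $K^-<K<K^+.$ Since $v>0$ on $(0,K^*),$ the solution of $y'=v(y)-C\eps$ with $y_0=K^0_0$ stays within $o(1)$ of $K^0$ for all time. By comparison,
\[
K\geq K^0-o(1)>K^-,\qquad\text{and hence}\qquad J/K\leq J^0/K^0+o(1).
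\]

For the upper bound we measure wealth in units of $k^\alpha.$ The income becomes $(1-\alpha)Az,$ and the rate becomes $R=r-\alpha k'/k.$ Where $K<K^+$ we have
\[
-\delta\leq R=\alpha(\rho+J/K)-(1-\alpha)\delta\leq R^0+o(1).
\]
Where $K\geq K^+$ we have $-C\leq R\leq R^0$ almost everywhere. So \eqref{oneSided}, \eqref{H2}, and $\av{z}=1$ show that
\[
f=A-1+(1-\alpha)\gamma-J/k^\alpha
\]
satisfies $\int_t^sf\leq o(1)(1+s-t).$ By continuity, this holds almost surely for all $t\leq s$ at once. Until $K$ reaches $K^+,$ the difference $Z=K^{1-\alpha}-(K^0)^{1-\alpha}$ obeys
\[
Z'=(1-\alpha)\big(f-(\rho+\delta)Z\big),\qquad Z_0\leq C\eps.
\]
Variation of constants and an integration by parts give $Z\leq o(1).$ Hence $K$ never reaches $K^+,$ and $K\leq K^0+o(1).$
\end{proof}

\section{Energy estimates}\label{energySection}

Throughout this section $o(1)$ refers to $\eta\to0;$ recall that $\eps\leq\eta^2.$

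\subsection{The weight}
Given a price path and $\kappa\in(0,1),$ define $b$ by
\[
b'=(r-\rho)b+\kappa(c-b),\qquad b_0=\rho a_0+J^0_0\bar z_0.
\]
Put $\theta=b/c$ and $\nu=b'/b-(r^0-\rho).$

\begin{lemma}\label{weight}
If $\eta$ is small depending on $\kappa,$ then $|\nu|\leq C\sqrt\kappa,$ with $C$ independent of $\kappa.$ Furthermore $1/C_\kappa\leq\theta\leq C_\kappa$ and $|b-c|\leq C_\kappa,$ and for fixed $\kappa,$
\[
\av{\int_t^{t+1}|b-c|\,ds}\leq o(1).
\]
\end{lemma}

\begin{proof}
We may assume $|r-r^0|\leq\kappa/2.$ Then $b'\geq\kappa(c-3b/2),$ so $b\geq1/C.$ The ratio $q=\rho a/b$ satisfies $q_0\leq1$ and
\[
q'=\rho(i-j)/b-\kappa q(c/b-1)\leq C-\kappa q(q-1).
\]
Hence $c/b=q+j/b\leq C/\sqrt\kappa.$ This gives the bound on $\nu=r-r^0+\kappa(c/b-1)$ and the lower bound on $\theta.$

The difference $n=b-\rho a$ and the function $J^0$ satisfy
\begin{align*}
n'&=(r-\rho-\kappa)n+(\kappa+\rho)j-\rho i,\\
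(J^0)'&=(r^0-\rho-\kappa)J^0+(\kappa+\rho)J^0-\rho w^0.
\end{align*}
By \eqref{reference} and \eqref{growth}, $|n|\leq C_\kappa.$ This bounds $b-c=n-j,$ and thus $\theta.$ Let $\Phi(s,t)=\exp\int_s^t(r^0-\rho-\kappa)\leq Ce^{-\kappa(t-s)}.$ Then
\begin{multline*}
n_t-J^0_t\bar z_t=\Phi(0,t)J^0_0(\bar z_0-\bar z_t)\\
+\int_0^t\Phi(s,t)\Big[(r_s-r^0_s)n_s+(\kappa+\rho)(j_s-J^0_s\bar z_t)-\rho(i_s-w^0_s\bar z_t)\Big]ds.
\end{multline*}
Lemma \ref{smoothing}, applied in units of $(K^0)^\alpha,$ shows that $\av{|j-J^0\bar z|}$ has integral $o(1)$ on each unit interval. We have $\av{|\bar z_s-\bar z_t|}\leq\eps(1+t-s)$ and $|i-w^0z|\leq C\eta.$ The remaining term, $\Phi w^0(z-\bar z),$ is integrated by parts on unit intervals using \eqref{H2}. Summing the resulting geometric series gives $\av{|n_t-J^0_t\bar z_t|}\leq o(1),$ and the last claim follows.
\end{proof}

\subsection{The entropy inequality}
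Let $k$ and $\tilde k$ be price paths. We mark the quantities belonging to $\tilde k$ with a tilde, and write $\Delta a=\tilde a-a,$ and so on. Let
\[
\ell(x)=x-1-\log x,\qquad d=\frac{(\Delta a)^2+(\Delta c)^2}{1+a+\tilde a},\qquad\cD=\E\int_0^\infty p^0d\ dt,
\]
where $p^0_t=\exp(-\int_0^tr^0).$ By \eqref{reference}, $p^0$ is comparable to $e^{-\rho t}.$ We note that
\begin{equation}\label{ellBound}
\ell(x)\geq\frac{(x-1)^2}{2\max\{1,x\}}.
\end{equation}

\begin{lemma}\label{entropy}
There is a value of $\kappa$ such that, for all small $\eta$ and all price paths $k,\tilde k,$
\begin{equation}\label{coercive}
\cD\leq C\,\E\int_0^\infty p^0\theta\,\big[\Delta r\,\Delta a+i\,\ell(\tilde w/w)\big]\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\tilde c/c=m/\tilde m$ and $N=\Delta u.$ Define
\[
\varphi=\tilde a(\tilde m-m)+am\log(m/\tilde m)=-N(x-1)-u\,\ell(x).
\]
The first expression is jointly convex in $(m,\tilde m),$ and $a,\tilde a$ are absolutely continuous. So the second-order and jump corrections in It\^o's formula are nonnegative. Because $a\,d\Lambda=\tilde a\,d\tilde\Lambda=0,$ the multipliers contribute
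\[
-\varphi_m\,d\Lambda-\varphi_{\tilde m}\,d\tilde\Lambda=\tilde a\,d\Lambda+a\,x_{t-}\,d\tilde\Lambda\geq0.
\]
The remaining drift is
\begin{multline*}
(\tilde r\tilde a+\tilde i-\tilde c)(\tilde m-m)+(ra+i-c)m\log x+(\rho-r)m\varphi_m+(\rho-\tilde r)\tilde m\varphi_{\tilde m}\\
=\rho\varphi-m\,\Delta r\,\Delta a+\ell(x)+\tilde\iota-\iota\,\tilde w/w+\iota\log x.
\end{multline*}
Since $\tilde\iota/\iota=\tilde w/(wx),$ we obtain
\begin{equation}\label{entropyInequality}
d\varphi\succeq\Big[\rho\varphi+\ell(x)+\iota\,\ell(\tilde\iota/\iota)-m\big(\Delta r\,\Delta a+i\,\ell(\tilde w/w)\big)\Big]dt.
\end{equation}
At time zero $\tilde a=a,$ so $\varphi_0=u_0\,\ell(1/x_0)\geq0.$

We multiply by $\omega=p^0b,$ which satisfies $\omega'=(\nu-\rho)\omega$ and $\omega m=p^0\theta.$ We have $|\log x|\leq C(1+t).$ By \eqref{growth}, the product of $\omega$ with $\varphi,$ or with any term of the drift, is bounded by $C_\kappa(1+a_0)e^{-\rho t/2}.$ We may therefore localize, take expectations, and let $t\to\infty.$ If $\mathcal{I}$ denotes the expectation on the right-hand side of \eqref{coercive}, the result is
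\begin{equation}\label{integrated}
\E\int_0^\infty\omega\big[\ell(x)+\iota\,\ell(\tilde\iota/\iota)+\nu\varphi\big]dt\leq\mathcal{I}.
\end{equation}

It remains to absorb $\nu\varphi.$ By \eqref{uEquation},
\[
d(\omega N^2)\succeq\omega\big[(\rho+\nu)N^2+2N\Delta\iota\big]dt.
\]
If $|\nu|\leq\rho/2,$ then the Cauchy--Schwarz inequality, \eqref{ellBound}, and the bound on $\iota,\tilde\iota$ give
\[
\E\int_0^\infty\omega N^2\,dt\leq\frac{16}{\rho^2}\,\E\int_0^\infty\omega(\Delta\iota)^2\,dt\leq C\,\E\int_0^\infty\omega\,\iota\,\ell(\tilde\iota/\iota)\,dt.
\]
Since $|N|\leq1/\rho$ and $u\leq1/\rho,$ inequality \eqref{ellBound} also gives $|\varphi|\leq C(N^2+\ell(x)).$ These last two constants do not depend on $\kappa.$ By Lemma \ref{weight} we may fix $\kappa$ so small that \eqref{integrated} implies
\[
\E\int_0^\infty\omega\big(N^2+\ell(x)\big)dt\leq C\mathcal{I}.
\]
Finally, $(\Delta c)^2/(c+\tilde c)\leq2c\,\ell(x)$ and $\Delta a=cN+\tilde u\,\Delta c.$ So $d\leq Cc(N^2+\ell(x)),$ and the lower bound on $\theta$ completes the proof.
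\end{proof}

\subsection{Stability}
The value of $\kappa$ is now fixed. We use the norms
\[
\|f\|^2=\E\int_0^\infty p^0f^2\,dt,\qquad\|f\|_*^2=\sum_{n=0}^\infty e^{-\rho n}\,\E\operatorname*{ess\,sup}_{[n,n+1]}f^2,
\]
which satisfy $\|f\|\leq\|f\|_*.$

\begin{theorem}\label{stability}
There is a value of $\eta$ with the following property. Let $k,\tilde k$ be price paths such that $K=\cK[k]$ and $\tilde K=\cK[\tilde k]$ are bounded by a constant $\bar K.$ Suppose that
\[
k=s\,\pi(K)+f,\qquad\tilde k=s\,\pi(\tilde K)+\tilde f,
\]
where $s=s(t)\in[0,1].$ Then $\|\Delta k\|_*+\|\Delta\pi(K)\|_*\leq C(\bar K)\|\Delta f\|_*.$
\end{theorem}

\begin{proof}
The constants $C$ and the quantities $o(1)$ below do not depend on $\bar K.$ By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(\Delta K)^2+\av{\Delta c}^2\leq(1+K+\tilde K)\av{d}.
\end{equation}
Let $y=\Delta K/(1+K+\tilde K).$ We have $(\Delta K)'=\tilde r\Delta K+K\Delta r+\Delta w-\av{\Delta c}$ and $|K'|\leq C(1+K),$ and likewise for $\tilde K.$ Therefore $y^2+(y')^2\leq C(\av{d}+(\Delta k)^2).$ Also $|\Delta\pi(K)|\leq C|y|,$ because $|\Delta\pi(K)|\leq\min\{|\Delta K|,C\},$ and $\Delta\pi(K)$ vanishes unless one of $K,\tilde K$ is below $K^+.$ Sobolev embedding on unit intervals gives
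\begin{equation}\label{supBound}
\|\Delta\pi(K)\|_*^2\leq C(\cD+\|\Delta k\|^2).
\end{equation}
This holds for any two price paths.

We next replace $\theta$ by $1$ in \eqref{coercive}. From $(\Delta a)^2\leq d\,(1+2a+|\Delta a|)$ we get $|\Delta a|\leq\sqrt{2(1+a)d}+d.$ Since $|\theta-1|\leq C|b-c|/(1+a)$ and $|\Delta k|\leq C\eta,$ it follows that
\[
|\theta-1|\,\big|\Delta r\,\Delta a+i\,\ell(\tilde w/w)\big|\leq C|b-c|\big(|\Delta k|\sqrt d+(\Delta k)^2\big)+C\eta\,d.
\]
On each interval $[n,n+1]$ we bound $|\Delta k|$ by its essential supremum, which is $\G_\infty$-measurable. By Lemma \ref{weight}, the average of $\int_n^{n+1}(|b-c|+|b-c|^2)\,dt$ is $o(1).$ The Cauchy--Schwarz inequality, and conditioning on $\G_\infty$ in the main term, now give
\begin{equation}\label{unweighted}
\cD\leq C\,\E\int_0^\infty p^0\big[\Delta r\,\Delta K+w\,\ell(\tilde w/w)\big]dt+o(1)\big(\cD+\|\Delta k\|_*^2\big).
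\end{equation}

Write $\Delta r=-\tau\Delta k,$ where $\tau=\alpha(1-\alpha)(K^0)^{\alpha-2}(1+O(\eta)).$ For small $\eta,$ Taylor's formula gives
\[
w\,\ell(\tilde w/w)=\big(\alpha/2+O(\eta)\big)\tau(\Delta k)^2\leq\tfrac12\tau(\Delta k)^2.
\]
The map $s\pi$ is nondecreasing and $1$-Lipschitz, so
\[
\Delta k\,\Delta K\geq(\Delta k-\Delta f)^2-|\Delta f\,\Delta K|\geq\tfrac34(\Delta k)^2-3(\Delta f)^2-|\Delta f\,\Delta K|.
\]
Substituting these into \eqref{unweighted}, we find
\[
\cD+\|\Delta k\|^2\leq C\|\Delta f\|^2+C\|\Delta f\|\,\|\Delta K\|+o(1)\big(\cD+\|\Delta k\|_*^2\big).
\]
By \eqref{supBound}, $\|\Delta k\|_*^2\leq C(\cD+\|\Delta k\|^2+\|\Delta f\|_*^2).$ We fix $\eta$ so small that the resulting multiple of $\cD+\|\Delta k\|^2$ can be absorbed. By \eqref{CS}, $\|\Delta K\|^2\leq(1+2\bar K)\cD.$ Young's inequality then gives $\cD+\|\Delta k\|^2\leq C(1+\bar K)\|\Delta f\|_*^2,$ and \eqref{supBound} finishes the proof.
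\end{proof}

\section{Iterative scheme and passage to the limit}\label{limitSection}

We have fixed first $\kappa$ and then $\eta.$ We now choose $\eps_*\in(0,\eta^2]$ so that the last assertion of Theorem \ref{apriori} holds for $\eps\leq\eps_*.$ This number depends only on $\alpha,\rho,\delta,z_{min},z_{max},$ and $K_{min}.$

\begin{theorem}\label{existence}
Let the filtrations and the data be as in Section \ref{formulationSection}, and assume \eqref{H1} and \eqref{H2} with $\eps\leq\eps_*.$ Then there is an equilibrium on $[0,\infty),$ adapted to the given filtration $\G.$
\end{theorem}

\begin{proof}
We use the method of continuation, as in \cite{pengWu}. Fix an integer $T,$ and let $X_T$ be the set of price paths which equal $K^+$ on $[T,\infty).$ It is complete for $\|\cdot\|_*.$ By \eqref{aggregate} and \eqref{KBound}, $\cK[k]$ is bounded on $X_T$ by a constant depending on $T.$ Let $C_T$ be the corresponding constant in Theorem \ref{stability}. The case $s=0$ of that theorem shows that $\pi\circ\cK$ is $C_T$-Lipschitz on $X_T.$

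Call $s\in[0,1]$ solvable if for every price path $h$ there is $k\in X_T$ with
\begin{equation}\label{homotopy}
k=s\,\pi(\cK[k])+(1-s)h\quad\text{on }[0,T).
\end{equation}
Clearly $0$ is solvable. Suppose that $s$ is solvable, and let $s<s'\leq1$ with $s'-s\leq1/(2C_T^2).$ Given $h,$ start from $k^0=K^+$ and define $k^{n+1}\in X_T$ by
\[
k^{n+1}=s\,\pi(\cK[k^{n+1}])+(s'-s)\,\pi(\cK[k^n])+(1-s')h\quad\text{on }[0,T).
\]
This is an instance of \eqref{homotopy}, since price paths form a convex set. Theorem \ref{stability} gives $\|k^{n+1}-k^n\|_*\leq\frac12\|k^n-k^{n-1}\|_*.$ The iterates converge, and their limit shows that $s'$ is solvable. After finitely many steps we obtain a solution $k_T$ of \eqref{homotopy} with $s=1.$

We have $k_T=K^+$ whenever $\cK[k_T]\geq K^+.$ By \eqref{KBound}, then, $\cK[k_T]$ is bounded independently of $T.$ For $T'>T,$ Theorem \ref{stability} with $s=\mathbf{1}_{[0,T)}$ gives $\|k_{T'}-k_T\|_*\leq Ce^{-\rho T/2}.$ Let $k$ be the limit. For the pair $(k,k_T),$ the right-hand side of \eqref{coercive} tends to zero, by \eqref{growth} and dominated convergence. So \eqref{supBound} gives $\pi(\cK[k_T])\to\pi(\cK[k]).$ Thus a version of $k$ solves \eqref{truncated}, and by Theorem \ref{apriori} it is an equilibrium.
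\end{proof}

\section{Uniqueness}\label{uniquenessSection}

\begin{theorem}\label{uniqueness}
Under the hypotheses of Theorem \ref{existence} there is only one equilibrium. Prices, consumption, and wealth are thus uniquely determined.
\end{theorem}

\begin{proof}
By Theorem \ref{apriori}, any two equilibria are price paths solving \eqref{truncated}. Theorem \ref{stability}, with $s=1$ and $f=\tilde f=0,$ shows that they agree. The household's plan is unique by Lemma \ref{householdLemma}.
\end{proof}

Because the filtrations are arbitrary, uniqueness forces the equilibrium to ignore irrelevant information. We apply this to the past. Suppose that $W$ and $B$ are independent L\'evy processes, independent of $\F_0.$ Let $\G$ be generated by $\G_0$ and $W,$ and let $\F$ be generated by $\F_0,$ $W,$ and $B.$ Write $W^t=W_{t+\cdot}-W_t,$ and similarly $B^t.$ We call the shocks \emph{Markovian} if there are a $\G$-adapted process $\xi$ and an $\F$-adapted process $\zeta,$ c\`adl\`ag with values in Polish spaces, with the following two properties. First, $A_t$ is a fixed Borel function of $\xi_t,$ and $z_t,\bar z_t$ are fixed Borel functions of $(\zeta_t,\xi_t).$ Second, for each $t,$ almost surely,
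\[
\xi_{t+\cdot}=\Psi_0(\xi_t,W^t),\qquad\zeta_{t+\cdot}=\Psi_1(\zeta_t,\xi_t,W^t,B^t),
\]
with fixed nonanticipating Borel maps $\Psi_0,\Psi_1.$ Finite Markov chains and diffusions with Lipschitz coefficients can be written in this way. Let $g_t$ be the conditional law of $(a_t,\zeta_t)$ given $\G_\infty.$

\begin{theorem}\label{recursive}
There is $\eps_{**}>0,$ depending on the same constants as $\eps_*,$ such that for Markovian shocks and $\eps\leq\eps_{**}$ the equilibrium is recursive. That is, there are Borel maps $\mathbf{c}$ and $\Gamma_s,$ independent of $t,$ such that for each $s\geq0$ and almost every $t,$ almost surely,
\[
c_t=\mathbf{c}(a_t,\zeta_t,\xi_t,g_t),\qquad g_{t+s}=\Gamma_s\big(\xi_t,g_t,W^t|_{[0,s]}\big).
\]
\end{theorem}

\begin{proof}
Let $\eps_*'$ be the threshold corresponding to $K_{min}/2.$ By Theorem \ref{apriori} we may choose $\eps_{**}\leq\min\{\eps_*,\eps_*'\}$ so that $K_{min}/2\leq K_t\leq K^*+\eps_*'$ for all $t.$ Adjoin an independent exponential time $\tau.$ We restart the economy at $\tau,$ with initial wealth $a_\tau,$ in two ways. The first uses the filtrations
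\[
\hat\G_s=\sigma(\tau)\vee\G_{\tau+s},\qquad\hat\F_s=\sigma(\tau)\vee\F_{\tau+s}.
\]
The second forgets both the past and the date, and uses the augmentations of
\[
\G'_s=\sigma\big(\xi_\tau,g_\tau,W^\tau|_{[0,s]}\big),\qquad\F'_s=\G'_s\vee\sigma\big(a_\tau,\zeta_\tau,B^\tau|_{[0,s]}\big).
\]
Conditioning on $\tau,$ we see that the first economy satisfies our hypotheses with $K_{min}/2$ and $\eps_*'.$ Its equilibrium is $K_{\tau+\cdot},$ since the continuation of an optimal plan is optimal.

The conditional law of $(a_\tau,\zeta_\tau,B^\tau)$ given $\hat\G_\infty$ is the product of $g_\tau$ and the law of $B,$ and this is $\G'_0$-measurable. Hence $\E[Y|\hat\G_\infty]=\E[Y|\G'_s]$ for integrable $\F'_s$-measurable $Y.$ So population averages agree in the two economies. By the tower property, the second economy also satisfies our hypotheses. Theorem \ref{existence} gives it an equilibrium, whose optimal plan we call $c^\dagger.$

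The plan $c^\dagger$ remains optimal in the filtration $\hat\F.$ Indeed, take any admissible $\hat\F$-plan and condition it on $\F'_\infty.$ The result is $\F'$-adapted, because increments of the noises after $\tau+s$ are independent of $\hat\F_s.$ It is admissible, because the constraint is linear with $\F'$-adapted coefficients. By Jensen's inequality its utility is no smaller.

We thus have two equilibria of the first economy, and Theorem \ref{uniqueness} gives $c_{\tau+\cdot}=c^\dagger.$ In particular $c_\tau$ is $\F'_0$-measurable and $g_{\tau+s}$ is $\G'_s$-measurable. The Doob--Dynkin lemma supplies $\mathbf{c}$ and $\Gamma_s.$ Since $\tau$ is independent and has a positive density, Fubini's theorem gives the conclusion.
\end{proof}

\section{Discussion}\label{discussionSection}

We close with the limits of these results. The number $\eps_*$ does not depend on the shape of the initial distribution, on the information structure, or on any regularity of the shocks. We have not computed it, however, and we do not claim that a particular calibration satisfies $\eps\leq\eps_*.$ The pointwise inequality \eqref{entropyInequality} requires no smallness. In the energy estimates, small risk is needed to pass from marginal utility weights to the population average. Whether uniqueness holds for large persistent risk is not decided here.

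The upper bound on $K_0$ enters through $R^0\geq\rho.$ Far above the steady state, households wish to borrow even in the absence of risk, and the Ramsey path is in general no longer the correct reference. Logarithmic utility, which is the benchmark of \cite{ks}, is used in \eqref{uEquation} and in the changes of units. We also need $z_{min}>0,$ so unemployed households must have some income.

Our equilibria are defined through optimal plans and their laws. We have not shown that \eqref{HJB}, \eqref{FP}, or the associated master equation, hold in the classical sense. Finally, the term $-\tau(\Delta k)^2$ in the proof of Theorem \ref{stability} comes from the firms' demand for capital. It is absent under the closure $\int ag=0,$ so our theorems do not conflict with the nonexistence results of \cite{ambrose} and \cite{ndiaye}.

\end{document}
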